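# Sharp stability estimates for monotone laminar flows between plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We linearize the two-dimensional Navier–Stokes equations, with viscosity $\epsilon$ and period $L$, at a strictly monotone flow $U\in C^3([-1,1])$ between two plates. The plates carry no-slip or fixed traction conditions. Under a spectral condition at the inflection points of $U$, and for $1\le L\ll\epsilon^{-1}$, the energy norm of the semigroup is at most $C(1+\min(t,\epsilon^{-1/3}))e^{-\gamma t}$. Here $\gamma$ is the left margin of the spectrum, whose asymptotics we determine. The prefactor is attained, and the spectral condition is necessary for a uniform linear bound on the transient growth. The restriction $L\ll\epsilon^{-1}$ can be removed for nearly Couette flows, but not in general: some strictly monotone, strictly concave flows are unstable at every large Reynolds number.

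## 1. Introduction

Let $D=\mathbb R\times(-1,1)$ and let $\epsilon$ be the inverse Reynolds number. Small perturbations of the flow $(U(x_2),0)$, of period $L$ in $x_1$, obey
$$
\partial_t\mathbf u-\epsilon\Delta\mathbf u+U\partial_{x_1}\mathbf u+u_2U'\,\hat i_1=\nabla p,\qquad \operatorname{div}\mathbf u=0\quad\text{in }D. \tag{1.1}
$$
On $\partial D$ we impose either the no-slip condition $\mathbf u=0$ (case $\mathfrak D$) or the fixed traction condition $u_2=\partial_{x_2}u_1=0$ (case $\mathfrak S$).

Almog and Helffer [1] treated strictly monotone $U\in C^4$ for small $L\epsilon$. On perturbations with zero longitudinal average, they bounded the semigroup by
$$
CL^{1/3-\delta}\epsilon^{-7/6-\delta}e^{-\Upsilon\epsilon^{1/3}L^{-2/3}t}\qquad\text{or}\qquad CL^{2/3}\epsilon^{-5/6}e^{-\Upsilon\epsilon^{1/3}L^{-2/3}t}.
$$
The first bound holds when $U''\neq0$, for an unspecified small $\Upsilon$. The second holds for nearly Couette flows, for an explicit range of $\Upsilon$.

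Chen, Wei and Zhang [6], extending the Couette analysis of [5], covered monotone flows whose Rayleigh operator has no eigenvalues, for wave numbers at least one. Li, Shen and Zhang [11] refined these estimates and obtained a nonlinear threshold. In [2] the resolvent estimates of [1] were extended to flows with inflection points, long waves included. All wave numbers are covered for Couette flow in [4, 14]. In [2, 4, 5, 6, 11] the constant in the decay rate is small and unspecified. For fixed $L$, the best of these resolvent bounds in the energy norm is $O(\epsilon^{-1/2})$, and a Gearhart–Prüss argument turns it into a prefactor $\epsilon^{-1/2}$.

We obtain the optimal rate and the optimal prefactor $\epsilon^{-1/3}$, and we decide whether the hypotheses can be dropped. The mechanisms involved are classical. The growth is that of Orr [13]. The rate comes from wall modes described by Airy functions; see [14, 16] for Couette flow and [15] for analytic profiles. The instability is related to Tollmien–Schlichting waves, which are constructed for symmetric flows in [9] and explained by means of broken-line profiles in [3]. The long-wave scaling appears in [8], and growth caused by embedded eigenvalues is studied in [10].

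Our main tool is a weighted estimate for the transposed Orr–Sommerfeld operator. The weight yields a gain when the resolvent is integrated along a vertical line.

Section 2 states the results and Section 3 introduces the Orr–Sommerfeld operator. Sections 4 and 5 deal with the inviscid and Schrödinger operators, which are combined in Section 6. Section 7 contains the semigroup estimates and Section 8 treats long waves. Facts about Airy functions are collected in the appendix.

## 2. Spectral problem formulation and main results

For $\#\in\{\mathfrak S,\mathfrak D\}$, write (1.1) as $\partial_t\mathbf u+\mathfrak T^\#\mathbf u=0$ on the space of periodic, divergence-free $L^2$ fields that are tangent to $\partial D$ and have zero average in $x_1$. In the notation of [1], our semigroup is $e^{-t\mathfrak T_P^\#}(I-\Pi)$. The averaged part solves a heat equation and is estimated in [1, §2.4].

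The operator $\mathfrak T^\#$ is the orthogonal sum of its Fourier components $\mathfrak T_\alpha^\#$, $\alpha\in\frac{2\pi}L\mathbb Z\setminus\{0\}$. By conjugation it suffices to consider $\alpha>0$.

We write $y=x_2$. After a reflection, a strictly monotone $U\in C^3$ belongs, for some $r>1$, to
$$
\mathcal S_r=\{U\in C^3([-1,1]):\ \|U\|_{C^3}\le r,\ U'\ge 1/r\}.
$$
Set $J_\pm=U'(\pm1)$ and $J_m=\min(J_-,J_+)$. The following condition is the one used in [2].

**Assumption (H).** For each $y_0\in(-1,1)$ with $U''(y_0)=0$, the Dirichlet realization of
$$
\mathcal K_{y_0}=-\frac{d^2}{dy^2}+\frac{U''}{U-U(y_0)}
$$
is strictly positive.

It holds when $U''\ne0$, and also when $\|U''\|_{C^1}$ is small. Thus it covers both cases of [1].

Let
$$
F^{\mathfrak S}(z,\theta)=\operatorname{Ai}(e^{2\pi i/3}z),\qquad F^{\mathfrak D}(z,\theta)=\int_0^\infty e^{-\theta x}\operatorname{Ai}\big(e^{i\pi/6}(x+iz)\big)\,dx,
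$$
and let $\vartheta^\#>0$ be the least real part of a zero of $F^\#(\cdot,0)$. In the notation of [1], $\vartheta^{\mathfrak S}=\operatorname{Re}\nu_1$ and $\vartheta^{\mathfrak D}=\vartheta_1^r$.

**Theorem 2.1.** *Let $U\in\mathcal S_r$ satisfy (H) and let $\#\in\{\mathfrak S,\mathfrak D\}$. There are positive $\epsilon_0,c,C$ such that, for $L\ge1$ and $L\epsilon\le\epsilon_0$, the number $\gamma=\min\operatorname{Re}\sigma(\mathfrak T^\#)$ satisfies*
$$
\gamma=\epsilon^{1/3}\Big(\frac{2\pi J_m}{L}\Big)^{2/3}\Big(\vartheta^\#+O\big((L\epsilon)^{1/6}\big)\Big). \tag{2.1}
$$
*Moreover,*
$$
\|e^{-t\mathfrak T^\#}\|\le C\big(1+\min(t,\epsilon^{-1/3})\big)e^{-\gamma t}\qquad\text{for }t\ge0, \tag{2.2}
$$
$$
\|e^{-t\mathfrak T^\#}\|\ge c\,(1+t)\qquad\text{for }0\le t\le c\,\epsilon^{-1/3}. \tag{2.3}
$$

In particular, $\sup_t\|e^{-t\mathfrak T^\#}\|$ and $\sup_te^{\gamma t}\|e^{-t\mathfrak T^\#}\|$ are both comparable to $\epsilon^{-1/3}$, uniformly in $L$. The constants depend only on $r$ and on the number $M$ of Proposition 4.1.

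**Theorem 2.2.** *Let $U\in\mathcal S_r$ and $\#\in\{\mathfrak S,\mathfrak D\}$. Then (H) holds if and only if there are $C,\beta_0>0$ such that*
$$
\|e^{-t\mathfrak T^\#_\alpha}\|\le C(1+\alpha t)\qquad\text{for all }t\ge0,\ \epsilon>0,\ \alpha\ge\beta_0\epsilon. \tag{2.4}
$$
*If some $\mathcal K_{y_0}$ has a negative eigenvalue, then for some fixed $L\ge1$ no bound $\|e^{-t\mathfrak T^\#}\|\le C(1+t)$ holds uniformly as $\epsilon\to0$.*

**Theorem 2.3.** *The following statements hold for both boundary conditions.*

1. *There are a polynomial $U$, with $U'>0$ and $U''<0$ on $[-1,1]$, and positive $\epsilon_0,\Lambda,c$ with the following property. For all $\epsilon\le\epsilon_0$ and $L\ge\Lambda/\epsilon$, the operator $\mathfrak T^\#$ has an eigenvalue with real part at most $-c\epsilon$.*
2. *For each $r>1$ there are positive $\epsilon_0,c,C$ such that, if $U\in\mathcal S_r$, $\|U''\|_{C^1}\le\epsilon_0$ and $\epsilon\le\epsilon_0$, then for every $L\ge1$*
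$$
\|e^{-t\mathfrak T^\#}\|\le C\big(1+\min(t,\epsilon^{-1/3})\big)e^{-c(\epsilon+\epsilon^{1/3}L^{-2/3})t}.
$$

For the flow in part 1, the largest stable period is therefore of exact order $\epsilon^{-1}$. We do not determine which of the flows violating (H) remain spectrally stable.

## 3. The Orr–Sommerfeld operator

Set
$$
h=(\epsilon/\alpha)^{1/3},\qquad \tau=\alpha t,\qquad a=1+\alpha,\qquad A=-\frac{d^2}{dy^2}+\alpha^2 .
$$
We denote the $L^2(-1,1)$ norm by $\|\cdot\|$ and put $\|f\|_a=\|f'\|+a\|f\|$. The dual norm on $H^{-1}$ is $\|\cdot\|_*$. Note that $\|f\|_\infty\le Ca^{-1/2}\|f\|_a$ on $H^1$.

Writing $\mathbf u=(\phi',-i\alpha\phi)e^{i\alpha x_1}$ identifies the mode space with $H_0^1(-1,1)$. The energy norm is $\|\phi\|_E=(\phi,\bar\phi)_E^{1/2}$, where $(\phi,\psi)_E=\int(\phi'\psi'+\alpha^2\phi\psi)$. It is equivalent to $\|\phi\|_a$, uniformly in $\alpha$. Testing (1.1) against divergence-free fields gives
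$$
\mathfrak T^\#_\alpha=\epsilon\alpha^2+\alpha T, \tag{3.1}
$$
where $T$ is defined by $(T\phi,\psi)_E=\mathfrak t(\phi,\psi)$ and
$$
\mathfrak t(\phi,\psi)=h^3\!\int(\phi''\psi''+\alpha^2\phi'\psi')+i\!\int\big[U(\phi'\psi'+\alpha^2\phi\psi)-U'\phi\psi'\big].
$$
The form domain consists of the $\phi\in H^2\cap H_0^1$ with $\phi'=0$ at each no-slip wall. We allow the two walls to carry different conditions. The operator $T$ is sectorial with compact resolvent, and its definition makes sense for $\alpha=0$ and for Lipschitz $U$.

Since $\operatorname{Re}\mathfrak t(\phi,\bar\phi)\ge-r\|\phi\|\|\phi'\|$, we have
$$
\operatorname{Re}\mathfrak t(\phi,\bar\phi)\ge-Ca^{-1}\|\phi\|_E^2,\qquad \|e^{-t\mathfrak T_\alpha^\#}\|\le e^{(r/2-\epsilon\alpha^2)t}. \tag{3.2}
$$
As $\epsilon\alpha^2=(\alpha h)^3$, the modes with $\alpha h\ge r^{1/3}$ decay at least like $e^{-rt/2}$.

Let
$$
\mathcal L=-h^3\frac{d^2}{dy^2}+iU-\lambda .
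$$
In $H^{-1}$ we have $A(T-\lambda)\phi=\mathcal LA\phi+iU''\phi$, which is the Orr–Sommerfeld expression.

The transpose $T^t$ is defined by $(\phi,T^t\psi)_E=\mathfrak t(\phi,\psi)$. It has the same spectrum and resolvent norms as $T$. The equation $A(T^t-\lambda)\psi=g$ reads
$$
q=\mathcal L\psi,\qquad Aq+iU''\psi=g,\qquad \psi\in H^3\cap H_0^1. \tag{3.3}
$$
The boundary condition is $\psi'=0$ at a no-slip wall and $q=0$ at a traction wall. Indeed, $q=-h^3\psi''$ at both walls.

## 4. The inviscid operator

For $f\in H_0^1$ let $\hat f(s)=\int_{-1}^1fe^{-isU}dy$. This is the Fourier transform of $(f/U')\circ U^{-1}$, extended by zero. Hence
$$
\|\hat f\|_{L^2(\mathbb R)}\le C\|f\|,\qquad \|s\hat f\|_{L^2(\mathbb R)}\le C\|f'\|,\qquad \|\hat f\|_{L^1(\mathbb R)}\le C\|f\|^{1/2}\|f'\|^{1/2}. \tag{4.1}
$$
For $\operatorname{Re}\lambda\le0$ define $V_\lambda:H^1\to H^{-1}$ by
$$
\langle V_\lambda q,\zeta\rangle=i\int_0^\infty e^{\lambda s}\,\widehat{U''q\zeta}(s)\,ds,\qquad \zeta\in H^1_0 .
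$$
If $\operatorname{Re}\lambda<0$, then $V_\lambda q=U''q/(U+i\lambda)$.

By (4.1), $\|V_\lambda q\|_{H^{-1}}\le C\|q\|_\infty^{1/2}\|q\|_{H^1}^{1/2}$, so $V_\lambda$ is compact. It is norm continuous in $\lambda$, because $\|(e^{\lambda s}-e^{\lambda's})/s\|_{L^2(\mathbb R_+)}\le C|\lambda-\lambda'|^{1/2}$. It tends to zero as $|\lambda|\to\infty$. Finally, (4.1) gives
$$
\|V_\lambda q\|_*\le C\|U''\|_{C^1}\,a^{-1}\|q\|_a. \tag{4.2}
$$

**Proposition 4.1.** *Under (H) there is $M$ such that*
$$
\|q\|_a\le M\|(A+V_\lambda)q\|_*\qquad\text{for all }q\in H^1_0,\ \alpha\ge0,\ \operatorname{Re}\lambda\le0 .
$$

*Proof.* The operator $A+V_\lambda:H_0^1\to H^{-1}$ is Fredholm of index zero, and the estimate holds when $\alpha$ or $|\lambda|$ is large. So it suffices to show that the compact set $Z$ of pairs $(\lambda,\alpha)$ with nontrivial kernel is empty.

*Step 1: $Z$ contains no point with $\lambda=i\nu$, $\nu\in\mathbb R$.* Let $(A+V_{i\nu})q=0$. Suppose first that $\nu=U(y_0)$ with $|y_0|<1$. By Fourier inversion,
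$$
0=\operatorname{Im}\langle V_{i\nu}q,\bar q\rangle=\pi\,U''(y_0)|q(y_0)|^2/U'(y_0).
$$
If $U''(y_0)=0$, then $(\mathcal K_{y_0}+\alpha^2)q=0$, and $q=0$ by (H).

In all remaining cases, $q$ vanishes at any zero of $U-\nu$ in $[-1,1]$. Hardy's inequality then gives $V_{i\nu}q=U''q/(U-\nu)\in L^2$, and an integration by parts yields
$$
\Big\|q'-\frac{U'q}{U-\nu}\Big\|^2+\alpha^2\|q\|^2=0 .
$$
Thus $q$ is a multiple of $U-\nu$ on each component of $\{U\neq\nu\}$. Since $q(\pm1)=0$, we get $q=0$.

*Step 2.* We use a continuation in $\alpha$, as in [2]. For $\operatorname{Re}\lambda<0$, let $w(\lambda,\alpha)$ be the value at $1$ of the solution of $(A+V_\lambda)q=0$ with $q(-1)=0$ and $q'(-1)=1$. This function is continuous, is holomorphic in $\lambda$, and has zero set $Z$. If $Z\ne\emptyset$, take a point of $Z$ with maximal $\alpha$. By Hurwitz's theorem the zero persists for slightly larger $\alpha$, a contradiction. ∎

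By (4.2), $M$ is uniformly bounded when $U\in\mathcal S_r$ and $\|U''\|_{C^1}$ is small.

## 5. Schrödinger estimates

Fix $\Upsilon\ge1$. Throughout Sections 5 and 6,
$$
\lambda=\mu+i\nu,\qquad \mu\le\Upsilon h,\qquad \alpha h\le r^{1/3},\qquad h\text{ is small}. \tag{5.1}
$$
In particular $ah\le C$. Constants may depend on $\Upsilon$. Put
$$
\delta=h+|\mu|,\qquad \rho=\big((U-\nu)^2+\delta^2\big)^{1/2},
$$
so that $\|1/\rho\|\le C\delta^{-1/2}$.

### 5.1 Weighted estimates

**Lemma 5.1.** *There are $K,C$ such that, with $I=\{y:\rho\le Kh\}$, every $u\in H^2$ satisfies*
$$
\|\rho^ju\|^2\le C\Big(\|\rho^{j-1}\mathcal Lu\|^2+h^{2j}\|u\|_{L^2(I)}^2+h^3\sum_\pm\big(\rho^{2j-1}|uu'|\big)(\pm1)\Big),\qquad j=0,1 .
$$

*Proof.* Let $m=\rho^{2j-1}(1-i(U-\nu)/\rho)$. Then $|m|\le2\rho^{2j-1}$ and $|m'|\le C\rho^{2j-2}$. Up to the boundary terms, $\operatorname{Re}\int m\bar u\,\mathcal Lu$ equals
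$$
h^3\!\int\rho^{2j-1}|u'|^2+h^3\operatorname{Re}\!\int m'\bar uu'+\int\rho^{2j-1}\Big(\frac{(U-\nu)^2}{\rho}-\mu\Big)|u|^2 .
$$
Since $\rho\ge h$, the sum of the first two terms is at least $-Ch\int\rho^{2j-1}|u|^2$. Moreover,
$$
(U-\nu)^2/\rho-\mu\ge\rho-\delta-\mu\ge\rho-(1+2\Upsilon)h .
$$
The whole expression is thus at least $\int\rho^{2j-1}(\rho-C_1h)|u|^2$. Take $K=2C_1$ and apply the Cauchy–Schwarz inequality. ∎

The set $I$ is an interval of length $O(h)$, and it is empty unless $\delta\le Kh$.

**Lemma 5.2.** *There are $R_0,C$ such that every $\psi\in H^2\cap H_0^1$ satisfies*
$$
\|\psi\|\le C\Big(\|\rho^{-1}\mathcal L\psi\|+h^{3/2}\sum|\psi'(\pm1)|\Big),
$$
*where the sum runs over the walls with $|\lambda-iU(\pm1)|\le R_0h$.*

*Proof.* Suppose the inequality fails along a sequence with $R_0=C=n$ and $h\le1/n$. Normalize $\|\psi\|=h^{1/2}$. By Lemma 5.1, $\|\psi\|_{L^2(I)}\ge ch^{1/2}$.

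Pick $y_n\in I$ and set $\Psi_n(x)=\psi(y_n+hx)$. These functions have unit $L^2$ norm and satisfy
$$
-\Psi_n''+h^{-1}\big(iU(y_n+hx)-\lambda\big)\Psi_n\to0\quad\text{in }L^2_{loc}.
$$
A subsequence converges locally in $C^1$ to a nonzero $L^2$ solution of $-\Psi''+(iJx-z)\Psi=0$, with $J>0$ and $z\in\mathbb C$. The limiting domain is $\mathbb R$ or a half-line.

On $\mathbb R$ this is impossible, since the Fourier transform of $\Psi$ would be a multiple of $e^{(\xi^3/3-z\xi)/J}$. On a half-line, the corresponding wall enters the sum for large $n$, so $h\psi'\to0$ there. Then $\Psi$ has zero Cauchy data, again a contradiction. ∎

Let $R\ge\max(R_0,2\Upsilon)$. Call the wall $\pm1$ *near* if $|\lambda-iU(\pm1)|\le Rh$, and *far* otherwise. For small $h$, at most one wall is near. Constants below depend on $R$ only when a wall is near.

Call $\psi\in H^3\cap H_0^1$ *admissible* if $q=\mathcal L\psi$ satisfies $q\psi'=0$ at each far wall. Let $X$ be the value of $|q|+h^2|\psi'|$ at the near wall, with $X=0$ if there is none. Put $N=\|q\|_\infty+X$.

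**Proposition 5.3.** *Every admissible $\psi$ satisfies*
$$
\|\psi\|\le C\delta^{-1/2}N,\qquad \|\rho\psi'\|+a\|\rho\psi\|\le C\big(\|q\|_a+\delta^{-1/2}N\big). \tag{5.2}
$$

*Proof.* If a wall is near, then $\delta\le Ch$. The first bound therefore follows from Lemma 5.2. Lemma 5.1 gives $a\|\rho\psi\|\le C(a\|q\|+ah\|\psi\|)$, which is of the required size.

Next apply Lemma 5.1 with $j=1$ to $\psi'$, using $\mathcal L\psi'=q'-iU'\psi$. The boundary term is $\rho|q\psi'|$. It vanishes at a far wall and is at most $Ch^{-1}N^2$ at a near one.

If $I\neq\emptyset$, enlarge $I$ to an interval $I'\subset[-1,1]$ of length comparable to $h$. Interpolation on $I'$ and the equation $\mathcal L\psi=q$ give
$$
h\|\psi'\|_{L^2(I')}\le C\big(\|\psi\|+h^2\|\psi''\|_{L^2(I')}\big)\le C\big(\|\psi\|+h^{-1/2}\|q\|_\infty\big).
$$
Since $\delta\le Kh$ in this case, (5.2) follows. ∎

### 5.2 Comparison with the inviscid operator

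**Lemma 5.4.** *Every admissible $\psi$ satisfies*
$$
\|iU''\psi-V_{\lambda-\Upsilon h}\,q\|_*\le Ch^{1/2}\big(\|q\|_a+N\big).
$$

*Proof.* Let $y_\nu$ minimize $|U-\nu|$ on $[-1,1]$, and let $J=U'(y_\nu)$. Put
$$
e(s)=e^{\mu s-J^2h^3s^3/3},\qquad G(v)=\int_0^\infty e^{-i(v-\nu)s}e(s)\,ds,\qquad \Phi=G\circ U .
$$
Then $-J^2h^3G''+(iv-\lambda)G=1$. We have $e(s)\le Ce^{-\delta s}$ and $|e'(s)|\le C\delta e^{-\delta s}$. Consequently $|G|\le C\delta^{-1}$ and $|G'|\le C\delta^{-2}$, and one integration by parts gives $|(v-\nu)G''|\le C\delta^{-2}$. Since $|U'^2-J^2|\le C|U-\nu|$, we obtain
$$
|\mathcal L\Phi-1|=h^3\big|(U'^2-J^2)G''(U)+U''G'(U)\big|\le Ch .
$$

Let $\zeta\in H_0^1$ and $f=U''\zeta$. Then
$$
\int f(\psi\,\mathcal L\Phi-\Phi q)=h^3\int f'(\psi\Phi'-\Phi\psi').
$$
By (5.2) and $\|\psi'\|\le\delta^{-1}\|\rho\psi'\|$, it follows that
$$
\Big|\int f\psi-\int fq\Phi\Big|\le Ch\|\zeta\|_a\big(\|\psi\|+\|\rho\psi'\|\big)\le Ch^{1/2}\|\zeta\|_a\big(\|q\|_a+N\big).
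$$

Finally, $\int fq\Phi=\int_0^\infty e^{i\nu s}e(s)\widehat{fq}(s)\,ds$ and $|e(s)-e^{(\mu-\Upsilon h)s}|\le C\min(1,hs)$. By (4.1), replacing $e(s)$ by $e^{(\mu-\Upsilon h)s}$ changes this integral by at most $Ch^{1/2}\|(fq)'\|\le Ch^{1/2}\|q\|_a\|\zeta\|_a$. ∎

## 6. Resolvent estimates

In this section (H) is assumed. The substitution
$$
U\to-U(-\cdot),\qquad \psi\to\overline{\psi(-\cdot)},\qquad \lambda\to\bar\lambda
$$
exchanges the walls, so we write the arguments at $y=-1$ only. Set
$$
z_-=\frac{\lambda-iU(-1)}{hJ_-^{2/3}},\qquad z_+=\frac{\bar\lambda+iU(1)}{hJ_+^{2/3}},\qquad F^\#_\pm=F^\#(z_\pm,J_\pm^{-1/3}\alpha h).
$$
The boundary data at $-1$ are $b^{\mathfrak D}\psi=h^2\psi'(-1)$ and $b^{\mathfrak S}\psi=J_-^{-1/3}q(-1)$.

### 6.1 An a priori estimate

**Lemma 6.1.** *Let $R$ be sufficiently large, and let $\psi$ be an admissible solution of (3.3). Then*
$$
N+a^{-1/2}\|q\|_a\le C\big(a^{-1/2}\|g\|_*+X\big). \tag{6.1}
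$$
*If the wall $-1$ is near, then also*
$$
\big|F_-^{\mathfrak D}\,b^{\mathfrak S}\psi-F_-^{\mathfrak S}\,b^{\mathfrak D}\psi\big|\le Ch^{1/2}\big(\|g\|_*+X\big). \tag{6.2}
$$

*Proof.* Write $q=q_0+q_b$ with $q_0\in H_0^1$ and $Aq_b=0$. Let $Y$ be the sum of the values of $|q|$ at the far walls. Then $\|q_b\|_a\le Ca^{1/2}(X+Y)$, and
$$
N+a^{-1/2}\|q\|_a\le C\big(a^{-1/2}\|q_0\|_a+X+Y\big). \tag{6.3}
$$

*Step 1: the interior.* With $\lambda'=\lambda-\Upsilon h$ we have
$$
(A+V_{\lambda'})q_0=g-V_{\lambda'}q_b-(iU''\psi-V_{\lambda'}q).
$$
Apply Proposition 4.1, (4.2), Lemma 5.4 and (6.3). Since $ah\le C$, we obtain for small $h$
$$
\|q_0\|_a\le C\big(\|g\|_*+X+Y\big). \tag{6.4}
$$

*Step 2: a far wall.* Suppose that $-1$ is far and $q(-1)\ne0$, so that $\psi'(-1)=0$. Let
$$
\kappa=\big((iU(-1)-\lambda)/h^3\big)^{1/2},\qquad \ell=1/|\kappa|\le hR^{-1/2}.
$$
Since $R\ge2\Upsilon$, we have $\operatorname{Re}\kappa\ge|\kappa|/2$. Fix a smooth cutoff $\chi$ that equals $1$ on $[-1,0]$ and vanishes near $1$. Set $W=\chi e^{-\kappa(1+y)}$.

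On $[-1,0]$ we have $\mathcal LW=i(U-U(-1))W$, so $\|\mathcal LW\|\le C\ell^{3/2}$. We also have
$$
\int qW=\int\psi\,\mathcal LW,\qquad \Big|\int qW-\frac{q(-1)}\kappa\Big|\le C\ell^{3/2}\big(\|q'\|+N\big).
$$
With (5.2) this gives $|q(-1)|\le C\ell^{1/2}(\|q'\|+h^{-1/2}N)$. Hence, by (6.3) and $ah\le C$,
$$
Y\le C(\ell/h)^{1/2}\big(a^{-1/2}\|q_0\|_a+X+Y\big), \tag{6.5}
$$
where $\ell$ is now the largest value over the far walls.

If no wall is near, the constants do not depend on $R$, and we make the factor in (6.5) small by fixing $R$ large. If one wall is near, then $\ell\le Ch^{3/2}$ at the other, and the factor is small for small $h$. In both cases (6.3)–(6.5) yield (6.1), together with
$$
\|q_0\|_a\le C(\|g\|_*+X). \tag{6.6}
$$

*Step 3: a near wall.* Now $z_-$ is bounded. Take
$$
W=\chi\operatorname{Ai}\big(e^{i\pi/6}(J_-^{1/3}(1+y)/h+iz_-)\big).
$$
Then $W(-1)=F_-^{\mathfrak S}$ and $|W|+h|W'|\le Ce^{-(1+y)/h}$. On $[-1,0]$,
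$$
\mathcal LW=i\big(U-U(-1)-J_-(1+y)\big)W,
$$
so $\|\mathcal LW\|\le Ch^{5/2}$. Green's formula and (5.2) give
$$
\int qW=hF_-^{\mathfrak S}\,b^{\mathfrak D}\psi+O(h^2N).
$$

On the other hand, $q_b-q(-1)e^{-\alpha(1+y)}$ is annihilated by $A$ and vanishes at $-1$. By convexity its modulus is at most $N(1+y)$. Also $|q_0|\le(1+y)^{1/2}\|q_0'\|$. Therefore
$$
\int qW=hF_-^{\mathfrak D}\,b^{\mathfrak S}\psi+O\big(h^{3/2}\|q_0'\|+h^2N\big).
$$
Comparing the two expressions and using (6.1) and (6.6) proves (6.2). ∎

### 6.2 The weighted resolvent bound

**Proposition 6.2.** *Let $\eta>0$ and assume (5.1), with $h$ small depending on $\eta$. If a wall is near, assume that $|F^\#_\pm|\ge\eta$ there, where $\#$ is the condition imposed at that wall. Then $\lambda\notin\sigma(T)$ and*
$$
\|(T-\lambda)^{-1}f\|_E\le C_\eta\big(1+(a\delta)^{-1/2}\big)\big(\|f'/\rho\|+\alpha\|f/\rho\|\big). \tag{6.7}
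$$

*Proof.* Let $\psi\in D(T^t)$ solve (3.3). If $-1$ is near, then $b^\#\psi=0$, and (6.2) gives
$$
X\le Ch^{1/2}\|g\|_*\le Ca^{-1/2}\|g\|_* .
$$
So in all cases (6.1) and (5.2) yield
$$
\|\rho\psi'\|+a\|\rho\psi\|\le C\big(1+(a\delta)^{-1/2}\big)\|g\|_* .
$$
Thus $T^t-\lambda$ is injective, and hence invertible. For $k\in H_0^1$, take $\psi=(T^t-\lambda)^{-1}k$, so that $g=Ak$ and $\|g\|_*\le\|k\|_E$. Then
$$
((T-\lambda)^{-1}f,k)_E=\int(f'\psi'+\alpha^2f\psi),
$$
and (6.7) follows from the Cauchy–Schwarz inequality with weight $\rho$. ∎

Since $\int_{\mathbb R}\rho^{-2}d\nu=\pi/\delta$, whenever (6.7) holds on the whole line $\operatorname{Re}\lambda=\mu$ we get
$$
\int_{\mathbb R}\|(T-\mu-i\nu)^{-1}f\|_E^2\,d\nu\le\frac C\delta\Big(1+\frac1{a\delta}\Big)\|f\|_E^2. \tag{6.8}
$$

### 6.3 The wall eigenvalues

From now on $T$ carries the same condition $\#$ at both walls. Let $\{\omega_j\}$ be the zeros of $F^\#(\cdot,0)$, and put $\Upsilon_*=J_m^{2/3}\vartheta^\#$. By (A1) in the appendix, we can choose $\Upsilon\in[\Upsilon_*+1,\Upsilon_*+2]$ at distance at least $c(r)>0$ from all the numbers $J_\pm^{2/3}\operatorname{Re}\omega_j$.

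**Proposition 6.3.** *Let $\alpha\le2\pi$ and let $h$ be small. In $\operatorname{Re}\lambda\le\Upsilon h$, the spectrum of $T$ consists of one eigenvalue for each wall and each $j$ with $J_\pm^{2/3}\operatorname{Re}\omega_j<\Upsilon$. At this eigenvalue,*
$$
z_\pm=\omega_j+O(h^{1/2}).
$$
*These eigenvalues are simple poles of the resolvent, and their Riesz projections have norm $O(h^{-1/2})$. Moreover, (6.8) holds for $\mu=\Upsilon h$.*

*Proof.* Let $\flat$ denote the other boundary condition. Surround the finitely many relevant zeros by disjoint discs $|z_\pm-\omega_j|\le\eta_0$ that lie in $\operatorname{Re}\lambda<\Upsilon h$. By (A2), we can choose $\eta_0$ so that $F^\flat(\cdot,0)$ does not vanish on them. Enlarge $R$ so that the corresponding wall is near on each disc.

Since $\alpha h=O(h)$, we have $F_\pm^\#=F^\#(z_\pm,0)+O(h)$ at a near wall, and likewise for $\flat$. Proposition 6.2 therefore applies outside the open discs. This proves the last assertion. It also bounds the resolvent by $Ch^{-3/2}$ on the boundary circles, whose length is $O(h)$. The bound on the projections follows.

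Consider a disc attached to the wall $-1$. Let $\tilde T$ carry the condition $\flat$ at $-1$ and $\#$ at $1$. By Proposition 6.2, $\tilde T-\lambda$ is invertible throughout the disc. Hence (3.3) with $g=0$ has a unique solution $\psi_\lambda$ that satisfies the condition $\#$ at $1$ and $b^\flat\psi_\lambda=1$. This solution is holomorphic in $\lambda$.

Put $E(\lambda)=b^\#\psi_\lambda$. By (6.2),
$$
|F_-^\flat E-F_-^\#|\le Ch^{1/2}(1+|E|),\qquad\text{so}\qquad E=\frac{F^\#(z_-,0)}{F^\flat(z_-,0)}+O(h^{1/2}).
$$
By (A2) and Rouché's theorem, $E$ has exactly one zero in the disc. It is simple and satisfies $z_-=\omega_j+O(h^{1/2})$. At this zero, $\psi_\lambda$ is an eigenfunction of $T^t$. Elsewhere in the disc,
$$
(T^t-\lambda)^{-1}k=\tilde\psi-\frac{b^\#\tilde\psi}{E(\lambda)}\,\psi_\lambda,\qquad \tilde\psi=(\tilde T^t-\lambda)^{-1}k,
$$
so the pole is simple. ∎

## 7. Semigroup estimates

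### 7.1 Preliminaries

We combine Plancherel's theorem with the energy inequality, in the spirit of the space-time estimates of [5]. Assume (5.1). Suppose that $f$ lies in a spectral subspace on which $T$ has no spectrum in $\operatorname{Re}\lambda\le\mu$. The semigroup is analytic, so $e^{\mu\tau}e^{-\tau T}f$ decays exponentially. By (3.2) and $\mu\le C/a$,
$$
\frac d{d\tau}\|e^{\mu\tau}e^{-\tau T}f\|_E^2\le\frac Ca\|e^{\mu\tau}e^{-\tau T}f\|_E^2 .
$$
Integrating and using Plancherel's theorem gives
$$
e^{2\mu\tau}\|e^{-\tau T}f\|_E^2\le\|f\|_E^2+\frac Ca\int_{\mathbb R}\|(T-\mu-i\nu)^{-1}f\|_E^2\,d\nu. \tag{7.1}
$$

**Proposition 7.1.** *Assume (H). There are positive $h_0,\theta_1,C$ such that, for $h\le h_0$ and $\alpha h\le r^{1/3}$,*
$$
\|e^{-\tau T}\|\le C\big(1+a^{-1}\min(\tau,h^{-1})\big)e^{-\Upsilon_1h\tau}. \tag{7.2}
$$
*Here $\Upsilon_1=\frac34\Upsilon_*$ if $\alpha h\le\theta_1$, and $\Upsilon_1=0$ otherwise.*

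*Proof.* At a near wall, $z_\pm$ stays in a compact set. Hence $|F_\pm^\#|$ is bounded below for $\operatorname{Re}\lambda\le\Upsilon_1h$. For small $\theta_1$ this follows by continuity from the definition of $\vartheta^\#$, and for $\alpha h>\theta_1$ it follows from (A3).

Thus (6.8) and (7.1) give $e^{\mu\tau}\|e^{-\tau T}\|\le C(1+(a\delta)^{-1})$ for all $\mu\le\Upsilon_1h$. Choose $\mu=-1/\tau$ if $\tau\le1/h$, and $\mu=\Upsilon_1h$ otherwise. ∎

For every $\alpha>0$,
$$
a^{-1}\min(\tau,h^{-1})\le\min(t,\epsilon^{-1/3}). \tag{7.3}
$$

### 7.2 Proof of Theorem 2.1

*Step 1: the first mode.* Let $\alpha_1=2\pi/L$, for which $h=(L\epsilon/2\pi)^{1/3}$. Let $\lambda_j$ and $P_j$ be the eigenvalues and projections of Proposition 6.3. Then
$$
\gamma_1:=\min_j\operatorname{Re}\lambda_j=h\big(\Upsilon_*+O(h^{1/2})\big).
$$
For $f\in H_0^1$ put $v=f-\sum_jP_jf$. We have $\|v\|_E\le Ch^{-1/2}\|f\|_E$ and
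$$
(T-\lambda)^{-1}v=(T-\lambda)^{-1}f-\sum_j(\lambda_j-\lambda)^{-1}P_jf .
$$
On the line $\operatorname{Re}\lambda=\Upsilon h$, each term on the right has $L^2(d\nu)$ norm at most $Ch^{-1}\|f\|_E$. By (7.1),
$$
\|e^{-\tau T}v\|_E\le Ch^{-1}e^{-\Upsilon h\tau}\|f\|_E .
$$
Adding the terms $e^{-\lambda_j\tau}P_jf$ gives $\|e^{-\tau T}\|\le Ch^{-1}e^{-\gamma_1\tau}$.

We use this bound for $\tau\ge1/h$, and (7.2) for $\tau\le1/h$. By (3.1) and (7.3), the first mode satisfies (2.2) with the rate
$$
\gamma'=\epsilon\alpha_1^2+\alpha_1\gamma_1=\epsilon^{1/3}\alpha_1^{2/3}\big(\Upsilon_*+O((L\epsilon)^{1/6})\big).
$$
This rate is the real part of an eigenvalue of $\mathfrak T^\#$.

*Step 2: the other modes.* Let $\alpha\ge2\alpha_1$. Then $h$ is smaller than in Step 1. If $\alpha h\le\theta_1$, the rate in (7.2), measured in the variable $t$, is at least
$$
\tfrac34\,2^{2/3}\,\Upsilon_*\epsilon^{1/3}\alpha_1^{2/3}>\gamma'.
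$$
If $\theta_1<\alpha h\le r^{1/3}$, the term $\epsilon\alpha^2$ in (3.1) supplies the rate $\theta_1^3$. For larger $\alpha h$, (3.2) supplies the rate $r/2$. Both exceed $\gamma'$ when $\epsilon_0$ is small. Hence $\gamma=\gamma'$, and (2.1) and (2.2) follow.

*Step 3: the lower bound.* Since $L\ge1$, there is a mode $\alpha\in[2\pi,4\pi]$. For this mode $h$ is comparable to $\epsilon^{1/3}$. Fix a nonzero $f\in C_0^\infty((U(-1),U(1)))$, and for $s\le-1$ set
$$
\phi_s=e^{-isU}\big(s^{-2}f(U)-2is^{-3}f'(U)\big).
$$
This function is in $C^3$ and has compact support, so it lies in $D(T)$. For large $|s|$, its energy norm is comparable to $1/|s|$. A direct computation gives
$$
A\phi_s=e^{-isU}\big(U'^2f(U)+is^{-1}U''f(U)+s^{-2}f_2+s^{-3}f_3\big),
$$
with $f_2,f_3\in C_0^1$ independent of $s$.

In $(\partial_s+iU)A\phi_s+iU''\phi_s$ the terms of order $s^{-2}$ cancel. What remains is $s^{-3}e^{-isU}$ times a function bounded in $C_0^1$, and its $H^{-1}$ norm is $O(s^{-4})$. The viscous term has $H^{-1}$ norm $O(h^3|s|)$. Therefore
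$$
\|(\partial_s+T)\phi_s\|_E\le C\big(s^{-4}+h^3|s|\big).
$$
By Duhamel's formula and (7.2), for $s_0\ge1$,
$$
\|e^{-\tau T}\phi_{-\tau-s_0}-\phi_{-s_0}\|_E\le C\!\int_{s_0}^{\tau+s_0}\!s\,(s^{-4}+h^3s)\,ds\le C\big(s_0^{-2}+h^3(\tau+s_0)^3\big).
$$
Fix $s_0$ large. If $h(\tau+s_0)$ is sufficiently small, the right-hand side is at most $\frac12\|\phi_{-s_0}\|_E$. Then $\|e^{-\tau T}\|\ge c(1+\tau)$. Since $\epsilon\alpha^2t$ is bounded in this range, (2.3) follows. ∎

### 7.3 Proof of Theorem 2.2

If (H) holds, (2.4) follows from (3.1), (3.2) and (7.2).

Suppose that (H) fails at $y_0$. Let $q>0$ be the ground state of $\mathcal K_{y_0}$, with eigenvalue $-\alpha_*^2\le0$. Put $\nu=U(y_0)$ and $\lambda=-\sigma+i\nu$, with $0<\sigma<\frac12$.

Assume (2.4). By (3.1) and the Laplace transform, $\|(T^t-\lambda)^{-1}\|\le C\sigma^{-2}$ for fixed $\alpha>0$ and all small $h$. Apply this to $\psi\in C_0^\infty(-1,1)$, let $h\to0$, and then let $\alpha\to\alpha_*$. By density,
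$$
\|\psi'\|\le C\sigma^{-2}\big\|A\big((iU-\lambda)\psi\big)+iU''\psi\big\|_{H^{-1}}\qquad\text{for all }\psi\in H_0^1, \tag{7.4}
$$
where $A$ is taken at $\alpha_*$.

Choose $\psi=q/(iU-\lambda)$. Since $q(y_0)\neq0$, we have $\|\psi'\|\ge c\sigma^{-3/2}$ for small $\sigma$. The function on the right of (7.4) is
$$
\frac{U''q}{U-\nu}\cdot\frac{i\sigma}{U-\nu-i\sigma}.
$$
Its $L^1$ norm, and hence its $H^{-1}$ norm, is $O(\sigma|\log\sigma|)$. So (7.4) gives $\sigma^{-3/2}\le C\sigma^{-1}|\log\sigma|$, which is false for small $\sigma$.

If $\alpha_*>0$, the argument needs only the mode $\alpha_*$. Choosing $L\ge1$ with $\alpha_*\in\frac{2\pi}L\mathbb N$ proves the last assertion. ∎

## 8. Long waves

Let $\beta=\alpha/\epsilon=h^{-3}$ and
$$
\mathcal B_{\alpha,\beta}=\epsilon^{-1}\mathfrak T_\alpha^\#=\alpha^2+\beta T .
$$
Regard $\mathcal B_{\alpha,\beta}-\lambda$ as a map from the form domain to its dual. It depends continuously in norm on $(\alpha,\beta,U)\in[0,\infty)^2\times H^1$. Therefore the resolvent and the eigenvalues depend continuously on these parameters. The operators are also uniformly sectorial on bounded parameter sets.

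### 8.1 An unstable broken-line profile

For $\alpha=0$, an affine change of the interval only rescales $h$. We work on $(0,1)$ with the continuous profile
$$
U(0)=0,\qquad U'=s_-:=2\ \text{ on }(0,y_0),\qquad U'=s_+:=\tfrac23\ \text{ on }(y_0,1),\qquad y_0=\tfrac14 .
$$
Thus $U(y_0)=\frac12$ and $U(1)=1$.

**Proposition 8.1.** *For this profile, for $\alpha=0$ and for either boundary condition, $T$ has an eigenvalue with negative real part when $h$ is small.*

*Proof.* Write $\ell=h^{3/2}$ and $\lambda=i\xi$, so that $\mathcal L=-\ell^2d^2/dy^2+i(U-\xi)$. We look for an eigenvalue with $\operatorname{Im}\xi>0$. Square brackets denote jumps at $y_0$.

By (3.3), $\psi$ is an eigenfunction of $T^t$ if it satisfies the boundary conditions, if $q=\mathcal L\psi$ is continuous and affine on each side of $y_0$, and if
$$
[q']=i[U']\psi(y_0). \tag{8.1}
$$

*Step 1: parametrization.* Take $q=i(U-\xi)p$, where $p$ is continuous and
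$$
p(0)=P,\qquad p'=(U-\xi)^{-2}\ \text{ on }(0,y_0),\qquad p'=B(U-\xi)^{-2}\ \text{ on }(y_0,1).
$$
For any $P,B\in\mathbb C$, this $q$ is nonzero, continuous and piecewise affine. With $d=\frac12-\xi$ we have
$$
p(1)=P+Q(\xi)+(B-1)Q_+(\xi), \tag{8.2}
$$
where
$$
Q=\int_0^1\frac{dy}{(U-\xi)^2}=\frac{\xi-\frac14}{\xi(1-\xi)d},\qquad Q_+=\int_{y_0}^1\frac{dy}{(U-\xi)^2}=\frac{3}{4(1-\xi)d}.
$$
At $\xi_0=\frac14$ we have $Q=0$, $Q'>0$ and $Q_+>0$. Define
$$
\Gamma_0=\frac{s_-^2-s_+^2}{(\frac12-\xi_0)^3},\qquad \Gamma^{\mathfrak S}=i\,\Gamma_0Q_+(\xi_0),\qquad \Gamma^{\mathfrak D}=e^{i\pi/4}\xi_0^{-5/2}+e^{-i\pi/4}(1-\xi_0)^{-5/2}.
$$
Both $\Gamma^{\mathfrak S}$ and $\Gamma^{\mathfrak D}$ have positive imaginary part. Let $n=2$ in case $\mathfrak S$ and $n=1$ in case $\mathfrak D$. We restrict $\xi$ to the disc
$$
\big|Q'(\xi_0)(\xi-\xi_0)-\ell^n\Gamma^\#\big|\le\tfrac12\ell^n\operatorname{Im}\Gamma^\#, \tag{8.3}
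$$
on which $\operatorname{Im}\xi\ge c\ell^2$.

Let $\psi\in H^2\cap H_0^1$ solve $\mathcal L\psi=q$. It is affine in $(P,B)$ and holomorphic in $\xi$. By accretivity, $\|\psi\|\le C\ell^{-2}\mathcal N$, where $\mathcal N=1+|P|+|B|$. On each side of $y_0$, the function $u=\psi-p$ satisfies $\mathcal Lu=\ell^2p''$. All error terms below are uniform on (8.3) as $\ell\to0$.

*Step 2: local relations.* Consider a one-sided neighbourhood of length $1/16$ of a point $y_*\in\{0,y_0,1\}$. Let $\varsigma=1$ if it lies to the right of $y_*$, and $\varsigma=-1$ otherwise. On this interval $U$ is affine and $U-\xi_0$ does not vanish. Let $k=(i(U(y_*)-\xi_0))^{1/2}$, with $\operatorname{Re}k>0$.

The Liouville–Green theorem [12, Ch. 6] provides a solution of $\mathcal Lw=0$ on the interval with
$$
w(y_*)=1,\qquad \ell w'(y_*)=-\varsigma k+o(1),\qquad |w|+\ell|w'|\le Ce^{-c|y-y_*|/\ell},
$$
and with $w(y_*+\varsigma\ell x)\to e^{-kx}$ for each $x\ge0$. Test $\mathcal Lu=\ell^2p''$ against $w$ times a cutoff. The cutoff terms are exponentially small, and we obtain
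$$
\varsigma u'(y_*)+\frac{k+o(1)}\ell\,u(y_*)=\frac\ell k\,p''(y_*)+o(\ell)\mathcal N, \tag{8.4}
$$
with one-sided derivatives.

At $y_0$, add the two relations (8.4). Since $[u']=-[p']=-(B-1)/d^2$,
$$
u(y_0)=O(\ell)(B-1)+\frac{\ell^2}{2k^2}\big(p''(y_0-)+p''(y_0+)\big)+o(\ell^2)\mathcal N. \tag{8.5}
$$
Here $k^2=i(\frac12-\xi_0)$ and $p''(y_0-)+p''(y_0+)=-2(s_-+Bs_+)/d^3$.

At the walls $u=-p$. With $k_0=e^{-i\pi/4}\xi_0^{1/2}$ and $k_1=e^{i\pi/4}(1-\xi_0)^{1/2}$, (8.4) becomes
$$
\begin{aligned}
\psi'(0)&=p'(0)+\frac{k_0+o(1)}\ell\,P+O(\ell)\mathcal N,\\
\psi'(1)&=p'(1)-\frac{k_1+o(1)}\ell\,p(1)+O(\ell)\mathcal N .
\end{aligned} \tag{8.6}
$$

*Step 3: the dispersion relation.* Condition (8.1) is equivalent to
$$
B-1-d\,(s_+-s_-)\,u(y_0)=0 .
$$
The remaining condition at $0$ is $P=0$ in case $\mathfrak S$, and $\ell\psi'(0)/k_0=0$ in case $\mathfrak D$. By (8.5) and (8.6), these two equations form a linear system for $(B,P)$ with matrix $\mathrm{Id}+o(1)$. Its solution is bounded and holomorphic in $\xi$. It satisfies
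$$
B=1-i\Gamma_0\ell^2+o(\ell^2),
$$
and, in case $\mathfrak D$, $P=-\ell/(k_0\xi_0^2)+o(\ell)$.

The condition at $1$ is $E(\xi)=0$, where $E=p(1)$ in case $\mathfrak S$ and $E=-\ell\psi'(1)/k_1$ in case $\mathfrak D$. The function $E$ is holomorphic. By (8.2) and (8.6), in both cases
$$
E(\xi)=Q'(\xi_0)(\xi-\xi_0)-\ell^n\Gamma^\#+o(\ell^n).
$$
By Rouché's theorem, $E$ has a zero in the disc (8.3). There $\operatorname{Re}\lambda=-\operatorname{Im}\xi<0$. ∎

### 8.2 Proof of Theorem 2.3

*Part 1.* Transfer the profile to $[-1,1]$, and fix $h$ so small that Proposition 8.1 applies to both boundary conditions. The profile is an $H^1$ limit of polynomials with $U'>0$ and $U''<0$. To see this, mollify $U'$, subtract a small multiple of $y$, and approximate the result in $C^1$ by a polynomial.

By continuity of the eigenvalues, there are such a polynomial and constants $0<\beta_1<\beta_2$ and $\alpha_0,c>0$ with the following property. For all $\beta\in[\beta_1,\beta_2]$ and $\alpha\le\alpha_0$, the operator $\mathcal B_{\alpha,\beta}$ has an eigenvalue with real part at most $-c$.

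If $L\epsilon\ge2\pi/(\beta_2-\beta_1)$, some $\alpha\in\frac{2\pi}L\mathbb N$ satisfies $\alpha/\epsilon\in[\beta_1,\beta_2]$. If also $\epsilon\le\alpha_0/\beta_2$, then $\alpha\le\alpha_0$. Since $\mathfrak T_\alpha^\#=\epsilon\mathcal B_{\alpha,\beta}$, part 1 follows.

*Part 2.* The constant $M$ is uniform for these flows, and so is $\beta_0=h_0^{-3}$. For $\beta\ge\beta_0$, we use (3.1), (3.2), (7.2) and (7.3). They give the stated prefactor with a rate at least $c\min(1,\epsilon^{1/3}\alpha^{2/3})$. This suffices, because $\epsilon^{1/3}\alpha^{2/3}=\epsilon\beta^{2/3}$ and $\alpha\ge2\pi/L$.

For $\beta\le\beta_0$ we have $\alpha\le\epsilon\beta_0$ and $\epsilon^{1/3}L^{-2/3}\le C\epsilon$. It is therefore enough to prove
$$
\|e^{-s\mathcal B_{\alpha,\beta}}\|\le Ce^{-cs},\qquad s\ge0. \tag{8.7}
$$
For $U=y$, the spectrum of $\mathcal B_{\alpha,\beta}$ lies in $\operatorname{Re}\lambda\ge c_0$, for an absolute constant $c_0>0$. In case $\mathfrak D$ this is Romanov's theorem [14]; see also [4, Theorem 1.3]. In case $\mathfrak S$ it follows from the energy identity for the vorticity $A\phi\in H_0^1$. By continuity the bound persists at $\alpha=0$.

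The same bound holds for every affine $U\in\mathcal S_r$, since the slope rescales $\beta$ and the constant term shifts the spectrum vertically. By compactness and uniform sectoriality, the resolvent is then uniformly bounded in $\operatorname{Re}\lambda\le c_0/2$ when $\beta\le\beta_0$ and both $\alpha$ and $\|U''\|_{C^1}$ are small. The contour formula for analytic semigroups gives (8.7). ∎

## Appendix A. Airy functions

Let $A_0$ be the entire function that equals $e^{i\pi/6}\int_x^\infty\operatorname{Ai}(e^{i\pi/6}s)\,ds$ for real $x$. Then $F^{\mathfrak D}(z,0)=e^{-i\pi/6}A_0(iz)$.

We use the following published facts from [16] and [1, Appendix A]. The function $A_0(i\,\cdot)$ has infinitely many zeros. They lie in $\pi/6<\arg z<\pi/2$, and their arguments tend to $\pi/3$. Moreover, $\int_x^\infty\operatorname{Ai}\neq0$ for real $x$. The zeros of $F^{\mathfrak S}$ are $e^{i\pi/3}|a_j|$, where the $a_j<0$ are the zeros of $\operatorname{Ai}$, all simple. Since $\partial_zF^{\mathfrak D}(z,0)=-iF^{\mathfrak S}(z,0)$, we obtain:

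**(A1)** $F^\#(\cdot,0)$ has finitely many zeros in each half-plane $\operatorname{Re}z\le K$, and $0<\vartheta^\#<\infty$.

**(A2)** The zeros of $F^{\mathfrak S}(\cdot,0)$ and $F^{\mathfrak D}(\cdot,0)$ are simple, and none is common to both.

We also use the inequality $|A_0(\zeta+x)|\le e^{-x/3}|A_0(\zeta)|$, valid for $\operatorname{Im}\zeta\le0$ and $x\ge0$. It is proved in [5] and restated in [7, Lemma 5.2]. An integration by parts gives
$$
e^{i\pi/6}F^{\mathfrak D}(z,\theta)=A_0(iz)-\theta\int_0^\infty e^{-\theta x}A_0(iz+x)\,dx .
$$
Hence $|F^{\mathfrak D}(z,\theta)|\ge|A_0(iz)|/(1+3\theta)$ for $\operatorname{Re}z\le0$. This yields:

**(A3)** $F^\#(z,\theta)\neq0$ for $\operatorname{Re}z\le0$ and $\theta\ge0$.
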